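\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}

\title[Local monomialization of Darboux first integrals]{An elementary proof of the local monomialization of Darboux first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 32S45, 32S65}

\begin{document}

\maketitle

\section*{Abstract}
Belotto da Silva proved that a real- or complex-analytic foliation with $n$ independent first integrals of Darboux type acquires $n$ monomial first integrals after local blowings-up with smooth centers. We give a short, self-contained proof of this theorem. It quotes no resolution theorem, with or without a foliation, and its nontrivial centers all have codimension two.

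\section{Introduction}

The singularities of a foliation can be reduced by blowings-up on surfaces \cite{Sei} and, in several forms, in dimension three \cite{Can,Pan,McP}. In higher dimension the problem is open, and the known results require extra structure. Belotto da Silva \cite{B18} treated, locally and in every dimension, the case where this structure is a system of first integrals. Our purpose is to prove his theorem by elementary means.

Let $M$ be an analytic manifold of dimension $m$ over $\KK=\mathbb{R}$ or $\mathbb{C}$, with a simple normal crossing divisor $E$ and an involutive singular distribution $\theta$ (a coherent sheaf of vector fields closed under the bracket). Fix a subfield $\cK\subset\KK$. A multi-valued germ $f=\prod g_j^{k_j}$, with $0\neq g_j\in\cO_p$ and $k_j\in\cK$, is of \emph{$\cK$-Darboux type}. It is a \emph{first integral} of $\theta$ if the form $d\log f=\sum k_j\,dg_j/g_j$ annihilates $\theta$ near $p$.

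Coordinates at a point are \emph{adapted} if they are centered there and $E$ is locally a union of coordinate hyperplanes. A blowing-up is \emph{admissible} if its center is smooth and has normal crossings with $E$; the new divisor is the inverse image of $E$ together with the exceptional divisor. A \emph{local} blowing-up is a blowing-up composed with open immersions.

\begin{theorem}[{\cite[Theorem 1.3]{B18}}]\label{thm:main}
Suppose that $\theta$ has first integrals $f_1,\dots,f_n$ of $\cK$-Darboux type at $p\in M$, with $df_1\wedge\dots\wedge df_n\not\equiv0$. Then there are finitely many morphisms $\tau_i:(M_i,E_i)\to(M,E)$ with the following properties.
\begin{enumerate}
\item Each $\tau_i$ is a finite composite of admissible local blowings-up.
\item There are compact sets $K_i\subset M_i$ such that $\bigcup\tau_i(K_i)$ is a compact neighborhood of $p$.
\item Every point of $M_i$ has adapted coordinates $x$ in which the strict transform of $\theta$ has first integrals $x^{\alpha_1},\dots,x^{\alpha_n}$, with $\alpha_1,\dots,\alpha_n\in\cK^m$ linearly independent over $\KK$. If $\cK=\mathbb{Q}$, the exponents can be taken in $\NN^m$, so that these first integrals are analytic.
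\end{enumerate}
\end{theorem}

Our proof uses only the implicit function theorem, the flow-box theorem, and the fact that $\cO_p$ is Noetherian and factorial.

\subsection{Earlier proofs and related results}
The proof in \cite{B18} keeps an auxiliary foliation monomial throughout the process. For this it needs a class of centers adapted to the foliation and two resolution theorems for ideals subordinate to it, which are taken from \cite{B16}. For analytic first integrals, another route is the local monomialization of morphisms, due to Cutkosky \cite{Cut} and proved again by Belotto da Silva and Bierstone \cite{BB}. Both works use resolution of singularities, and \cite{BB} also proves a relative desingularization theorem within its induction. Abramovich, Belotto da Silva, Temkin and W{\l}odarczyk \cite{ABTW} reduce Darboux totally integrable foliations globally. They use weighted blowings-up and orbifolds, so their theorem does not give assertion (1).

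Several of our ingredients come from earlier work. Lowering an order by a Tschirnhausen transformation, monomialization of the coefficients and combinatorial blowings-up is classical; our model is \cite[Theorem 4.4]{BM}. The same scheme drives \cite{B16,B18,Cut,BB}. Writing a function as a first integral plus a monomial is the main step of \cite{B18}, and it also appears in \cite{Cut}. Decompositions into eigenfunctions are used in \cite{B16,B18}. The recognition of monomial forms by a logarithmic rank condition, and the point of view of Hironaka's game, are found in \cite{BB}. Lemma \ref{lem:finite} is a variant of a lemma of Denef and van den Dries \cite{DvdD}, and Lemma \ref{lem:comb} is the usual algorithm for two monomials (see \cite{Gow}).

\subsection{Overview of the proof}
We replace $\theta$ by the span $W$ of the forms $d\log f_i$. It is enough to make $W$ \emph{regular}, that is, to give it a basis of closed logarithmic forms which are independent at the point (Lemma \ref{lem:normal}). This is done one form at a time, by Theorem \ref{thm:prep}. The argument is short for two reasons.

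First, we do not keep $W$ monomial along the way. When $W$ comes from a base of dimension $m-1$, we resolve the functions that we need on the base with no regard for $W$. Induction on the dimension then repairs $W$, and those functions remain monomials. Thus no resolution relative to a foliation is needed.

Second, a single lemma controls every step (Lemma \ref{lem:sum}). Take a sum of $k$ monomials with distinct weights under a diagonal vector field $\xi$. After combinatorial blowings-up, either one term dominates, or $\xi$ becomes nonsingular. In the latter case, after division by a monomial, the sum restricts on the orbit of $\xi$ to a sum of at most $k$ exponentials, which vanishes to order less than $k$. We use this to resolve a function (Proposition \ref{prop:res}), to treat the case where the leaves of $W$ have a nonsingular direction (Proposition \ref{prop:direction}), and to reduce to that case (Proposition \ref{prop:regular}).

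\section{Notation and background}

\subsection{Monomials and diagonal vector fields}
Let $\fm$ be the maximal ideal of $\cO_p$ and $\cM_p$ its field of fractions. An \emph{$E$-monomial} is a germ $Uu^\gamma$, where $U$ is a unit, $\gamma\in\NN^r$, and $u_1,\dots,u_r$ are equations of the components of $E$ through $p$. Every factor of an $E$-monomial is an $E$-monomial.

A vector field is \emph{diagonal} in the coordinates $x$ if it equals $\xi=\sum b_ix_i\partial_{x_i}$ with $b\in\cK^m$. If $x$ is adapted, then $\xi$ is tangent to $E$, and the \emph{$\xi$-weight} of an $E$-monomial $\mu=Ux^\gamma$ is $(\xi\mu/\mu)(p)=\langle b,\gamma\rangle$. A germ $g$ is an \emph{eigenfunction} of $\xi$ if $\xi g=cg$ for a constant $c$.

\subsection{Local blowings-up and moves}
In a \emph{move}, we perform an admissible blowing-up of a neighborhood of the current point, and an opponent chooses the next point in the fiber over it. We \emph{can reach} a property if we have a strategy which leads in finitely many moves, whatever the opponent does, to a point with that property. We keep the same letters for pull-backs, and often for the current point. Three simple facts are used throughout.
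\begin{itemize}
\item An $E$-monomial remains an $E$-monomial after any move.
\item Blowing up a hyperplane of an adapted coordinate system is the identity map. This move just \emph{adds} the hyperplane to $E$.
\item Let $(x,v)=(x_1,\dots,x_{m-1},v)$ be adapted coordinates. The \emph{base} is the $x$-space, with the components of $E$ other than $\{v=0\}$. The product of a move on the base with the $v$-line is a move on $M$, whose fiber lies in $\{v=0\}$. So any strategy on the base can be played on $M$.
\end{itemize}

\begin{lemma}[Covering]\label{lem:cover}
Suppose that from $p$ we can reach an open property $P$. Then there are finitely many $\tau_i$ satisfying (1) and (2) of Theorem \ref{thm:main} such that $P$ holds at every point of every $M_i$.
\end{lemma}
\begin{proof}
Call a point \emph{good} if the conclusion holds with that point in place of $p$. A point with property $P$ is good. Let $\sigma$ be an admissible blowing-up of a neighborhood of a point $q$, and suppose that all points of $\sigma^{-1}(q)$ are good. Finitely many of the corresponding compact neighborhoods have interiors covering this compact fiber. Since $\sigma$ is proper and surjective, the image of their union is a compact neighborhood of $q$, so $q$ is good. Hence, if $p$ were not good, the opponent could answer every move with a point that is not good, and we would never reach $P$.
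\end{proof}

\subsection{Presentations}
\begin{lemma}\label{lem:finite}
Partition the terms of the Taylor series of $g\in\cO_p$ into classes, and let $g_\chi\in\cO_p$ be the sum of the class $\chi$. Then $g=\sum_{\chi\in S}U_\chi g_\chi$ for a finite set $S$ and units $U_\chi$, with $g_\chi\neq0$ for $\chi\in S$.
\end{lemma}
\begin{proof}
The ideal $I$ generated by the $g_\chi$ contains $g$, by Krull's intersection theorem. By the Artin--Rees lemma, $I\cap\fm^N\subset\fm I$ for some $N$. Choose finitely many nonzero $g_\chi$, $\chi\in S$, which generate $I$ and include all terms of $g$ of degree less than $N$. Then $g-\sum_Sg_\chi\in\fm I$, which is the assertion.
\end{proof}

In particular, in coordinates $(x,v)$ every germ $g=\sum_ja_j(x)v^j$ has a \emph{presentation}
\begin{equation}\label{eq:pres}
g=\sum_{j\in S}U_j\,a_j(x)\,v^j,\qquad U_j\text{ units},\quad a_j\neq0\text{ for } j\in S.
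\end{equation}
Its \emph{length} is the finite number $|S|$.

\begin{lemma}[Tschirnhausen transformation]\label{lem:tsch}
Let $(x,v)$ be adapted coordinates with $\{v=0\}\not\subset E$, and suppose that $\partial_v^{d-1}T(p)=0\neq\partial_v^dT(p)$, where $T\in\cO_p$ and $d\ge1$. After replacing $v$ by $v-\phi(x)$ for a suitable $\phi\in\fm$, the germ $T$ has a presentation with $S\subset\{0,\dots,d\}\setminus\{d-1\}$. If $\zeta$ is diagonal, $\zeta v=0$, and $T$ is an eigenfunction of $\zeta$, then $\zeta$ is also diagonal in the new coordinates.
\end{lemma}
\begin{proof}
Put $F=\partial_v^{d-1}T$ and solve $F(x,\phi(x))=0$. In the new coordinates, $T=\sum_{j\le d-2}a_j(x)v^j+Uv^d$ with $U$ a unit. This gives the presentation. The field $\zeta$ commutes with $\partial_v$, so $F$ is an eigenfunction of $\zeta$, and $\zeta F$ vanishes on the graph of $\phi$. Applying $\zeta$ to $F(x,\phi(x))=0$ now gives $\zeta\phi=0$.
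\end{proof}

Finally, we record a consequence of the Vandermonde determinant:
\begin{equation}\label{eq:exp}
\operatorname{ord}_{v=0}\sum_{j\in J}c_je^{\lambda_jv}\le|J|-1
\end{equation}
whenever $J\neq\emptyset$, the $\lambda_j$ are distinct and the $c_j$ are nonzero.

\section{Regular Darboux systems}

Let $(u,z)$ be adapted coordinates at $p$ with $E=\{u_1\cdots u_r=0\}$. The module $\Omega^1(\log E)$ of logarithmic forms is free on the $du_j/u_j$ and the $dz_k$. The \emph{value} $\eta(p)$ of a logarithmic form is its class modulo $\fm\,\Omega^1(\log E)$. A \emph{Darboux form} is a form
\[
\eta=d\phi+d\log u^\beta,\qquad \phi\in\fm,\quad\beta\in\cK^r .
\]
We call $\beta$ its \emph{residue}. The value of $\eta$ has coordinates $(\beta,\partial_z\phi(p))$. If $\mu$ is an $E$-monomial, then $d\log\mu$ is a Darboux form. Consequently Darboux forms remain Darboux forms after any move.

\begin{definition}
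A \emph{Darboux system} is an $\cM_p$-vector space $W$ of meromorphic $1$-forms which is spanned by Darboux forms. It is \emph{regular} if it has a \emph{regular basis}, that is, a basis of Darboux forms whose values are linearly independent. The span of these values is denoted by $W(p)$.
\end{definition}

By Cramer's rule, every logarithmic form in a regular system is an $\cO_p$-combination of a regular basis. So $W(p)$ does not depend on the basis. After a move, $W$ is replaced by the span of its pull-back, which is a Darboux system of the same dimension.

\begin{lemma}[Monomial first integrals]\label{lem:normal}
Let $W$ have a regular basis $\eta_1,\dots,\eta_n$. Then there are adapted coordinates $x$ and linearly independent $\alpha_1,\dots,\alpha_n\in\cK^m$ such that the forms $d\log x^{\alpha_i}$ span $W$. If the residues of the $\eta_i$ lie in $\NN^r$, the $\alpha_i$ can be taken in $\NN^m$.
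\end{lemma}
\begin{proof}
Write $\eta_i=d\phi_i+d\log u^{\beta_i}$, and renumber so that $\beta_1,\dots,\beta_k$ is a basis of the span of the residues. Subtracting $\cK$-combinations of $\eta_1,\dots,\eta_k$, we may assume that $\eta_i=d\phi_i$ for $i>k$. The values of these forms are independent, so $(u,\phi_{k+1},\dots,\phi_n)$ is part of an adapted coordinate system. Choose $\psi_j\in\cO_p$ with $\sum_j\beta_{ij}\psi_j=\phi_i$ for $i\le k$, and replace $u_j$ by $u_je^{\psi_j}$. In the resulting adapted coordinates, $\eta_i=d\log u^{\beta_i}$ for $i\le k$, and $\eta_i=\phi_i\,d\log\phi_i$ for $i>k$. So the $\alpha_i$ are $\beta_1,\dots,\beta_k$ and $n-k$ unit vectors.
\end{proof}

\section{Combinatorial blowings-up}

In the next two lemmas, $x$ is an adapted coordinate system at $p$, and $E=\{x_1\cdots x_r=0\}$.

\begin{lemma}\label{lem:comb}
Let $\Gamma\subset\mathbb{Z}^r$ be finite. We can reach a point $q$ of a chart with coordinates $y$, not necessarily centered at $q$, with the following properties.
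\begin{enumerate}
\item We have $E=\{y_1\cdots y_r=0\}$, $x_i=y_i$ for $i>r$, and $x_i=y^{A_i}$ for $i\le r$, where the $A_i\in\NN^r$ are the rows of a unimodular matrix $A$.
\item For every $\gamma\in\Gamma$, either $\gamma A\in\NN^r$ or $-\gamma A\in\NN^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We repeatedly blow up a center $\{y_i=y_j=0\}$, with $i,j\le r$, in the current chart, and pass to one of the two standard charts containing the opponent's point. This preserves (1), and it preserves (2) for any $\gamma$ which already satisfies it. So we may treat one $\gamma$ at a time. Suppose that its current exponent vector has largest entry $a>0$ and smallest entry $-b<0$, in positions $i$ and $j$. Blowing up $\{y_i=y_j=0\}$ replaces one of these two entries by $a-b$, which lies strictly between them. So either the difference between the extreme entries drops, or it is unchanged and the number of extreme entries drops.
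\end{proof}

We call these moves \emph{combinatorial}. By (1), the forms $dx_i/x_i$ $(i\le r)$ and $dx_i$ $(i>r)$ pull back to a basis of $\Omega^1(\log E)$ at $q$. Therefore:
\begin{equation}\label{eq:etale}
\text{\emph{combinatorial moves preserve linear independence of values.}}
\end{equation}
Also by (1), a field which is diagonal in $x$ lifts to a field which is diagonal in $y$.

\begin{lemma}[Sums of monomials]\label{lem:sum}
Let $\xi$ be diagonal in $x$, and let $g=\sum_{j\in S}\mu_j$ be a nonempty finite sum of $E$-monomials with distinct $\xi$-weights $\lambda_j$. By combinatorial moves we can reach a point $q$ where one of the following holds.
\begin{enumerate}
\item[(a)] The germ $g$ is an $E$-monomial, and $(d\log g)(q)=(d\log\mu_j)(q)$ for some $j$.
\item[(b)] There are adapted coordinates $(x',v)$, with $\{v=0\}\not\subset E$, such that $\xi=\partial_v$ and $g=x'^{\delta}T$. Here $x'^\delta$ is an $E$-monomial, $T\in\cO_q$, and
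\[
T(0,v)=\sum_{j\in J}c_je^{\lambda_jv},\qquad J\subset S,\quad|J|\ge2,\quad c_j\neq0 .
\]
\end{enumerate}
Moreover, the fields diagonal in $x$ whose lifts vanish at $q$ are all diagonal in one adapted coordinate system at $q$. In case (b) this system is $(x',v)$, and these fields annihilate $v$.
\end{lemma}
\begin{proof}
Write $\mu_j=U_jx^{\gamma_j}$ and apply Lemma \ref{lem:comb} to the differences $\gamma_j-\gamma_k$. We get $\mu_j=U_jy^{\delta_j}$, with the $\delta_j$ totally ordered componentwise. Put $a=y(q)$ and $I=\{i:a_i=0\}$. Let $\delta$ be the smallest of the restrictions $\delta_j|_I$, and let $J=\{j:\delta_j|_I=\delta\}$.

Suppose that $J=\{j\}$. Then $g=\mu_j(1+\sum_{k\neq j}\rho_k)$, where the $\rho_k=\mu_k/\mu_j$ are $E$-monomials vanishing at $q$. The forms $d\rho_k=\rho_k\,d\log\rho_k$ have value zero, so (a) holds.

Suppose that $|J|\ge2$, and write $\xi=\sum b_iy_i\partial_{y_i}$, so that $\lambda_j=\langle b,\delta_j\rangle$. Two of the $\delta_j$ agree on $I$ and have different weights. Hence $b_l\neq0$ for some $l\notin I$. Define adapted coordinates $(x',v)$ at $q$ by
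\[
y_l=a_le^{b_lv},\qquad y_i=(a_i+x_i')e^{b_iv}\quad(i\neq l).
\]
Then $\xi=\partial_v$. Each $x_i$ is a monomial in $y$ which vanishes at $q$, so it vanishes on the curve $\{x'=0\}$. Thus $U_j$ is constant on this curve. The restriction of $\mu_j/x'^\delta$ to the curve is therefore a nonzero constant times $e^{\lambda_jv}$ if $j\in J$, and zero if $j\notin J$. This is (b).

Finally, a field $\zeta$ which is diagonal in $y$ and vanishes at $q$ annihilates $y_i$ for every $i\notin I$. So it is diagonal in the coordinates $y-a$. In case (b) it annihilates $v$ and is diagonal in $(x',v)$.
\end{proof}

\subsection{Resolution of an eigenfunction}
For $\ft=\emptyset$, the next statement is the local resolution theorem of \cite[Theorem 4.4]{BM}.

\begin{proposition}\label{prop:res}
Let $\ft$ be a set of vector fields which are diagonal in one adapted coordinate system at $p$, and let $g\neq0$ be an eigenfunction of all of them. We can reach a point where the fields of $\ft$ are analytic and tangent to $E$, and where
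\begin{enumerate}
\item[(i)] some field of $\ft$ does not vanish, or
\item[(ii)] $g$ is an $E$-monomial and $\ft$ is diagonal in one adapted coordinate system.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $m>0$, write the coordinates as $(x,v)$, and use a second induction on the length of a presentation \eqref{eq:pres} of $g$.

Each $\zeta\in\ft$ has the form $\zeta'+bv\partial_v$, with $\zeta'$ diagonal on the base. The coefficients $a_j$ are eigenfunctions of the $\zeta'$. Apply the first induction hypothesis to $\prod_{j\in S}a_j$ on the base. If (i) occurs there, it occurs on $M$. Otherwise $\ft$ is diagonal in new coordinates $(x,v)$, and the $a_j$, $j\in S$, are $E$-monomials. Add $\{v=0\}$ to $E$. Now $U_ja_jv^j$ is an $E$-monomial of weight $j$ under $\xi=v\partial_v$, and we apply Lemma \ref{lem:sum}.

If some field of $\ft$ does not vanish at the new point, we have (i). Otherwise $\ft$ is diagonal there, and case (a) gives (ii). In case (b), $g=x'^\delta T$, where $T$ is an eigenfunction of $\ft$. By \eqref{eq:exp}, $T(0,v)$ has order $d<|S|$. If $d=0$, we have (ii). If $d\ge1$, Lemma \ref{lem:tsch} gives coordinates in which $\ft$ is diagonal and $g$ has a presentation of length at most $d$. The second induction hypothesis applies.
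\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{definition}\label{def:prep}
Let $W$ be a Darboux system and $h\in\cO_p$. The pair $(W,h)$ is \emph{prepared} if $W$ is regular and
\[
h=h_0+\mu,\qquad h_0\in\cO_p,\quad dh_0\in W,
\]
where either $\mu=0$, or $\mu$ is an $E$-monomial with $(d\log\mu)(p)\notin W(p)$.
\end{definition}

If $(W,h)$ is prepared, then $W+\cM_p\,dh$ is regular, since it equals either $W$ or $W+\cM_p\,d\log\mu$.

\begin{example}
Let $W$ be spanned by $dx$, with $E=\{x=0\}$, and let $h=v^3-3x^2v$. In the chart $v=xt$ we have $h=x^3(t^3-3t)$. At the point $q=(0,1)$ this is an $E$-monomial, but $(d\log h)(q)\in W(q)$. So resolving $h$ is not enough, and a first integral has to be subtracted. Indeed, $h=-2x^3+x^3(t-1)^2(t+2)$, and the pair becomes prepared once $\{t=1\}$ is added to $E$.
\end{example}

\begin{theorem}\label{thm:prep}
For every Darboux system $W$ and every $h\in\cO_p$, we can reach a point where $(W,h)$ is prepared.
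\end{theorem}

We prove this in Sections \ref{sec:overview}--\ref{sec:regular}. Let us first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:prep}]
Write $f_i=\prod_jg_{ij}^{k_{ij}}$. Proposition \ref{prop:res}, with $\ft=\emptyset$, makes $\prod_{i,j}g_{ij}$ an $E$-monomial. The $d\log f_i$ are then Darboux forms, and they span a system $W$ of dimension $n$. By Theorem \ref{thm:prep} with $h=0$, we can reach a point where $W$ has a regular basis.

If $\cK=\mathbb{Q}$, multiply the elements of this basis by positive integers so that their residues are integral, and apply Lemma \ref{lem:comb} to these residues. By \eqref{eq:etale} the basis remains regular. After changing signs, its residues have entries in $\NN$.

The property we have reached is open. Indeed, the same forms are Darboux forms with independent values at all nearby points, and their residues there are subvectors of the given ones. Their linear relations with the $d\log f_i$ persist by analytic continuation. Lemma \ref{lem:cover} therefore gives (1) and (2), with this property at every point of each $M_i$.

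At such a point, Lemma \ref{lem:normal} gives forms $d\log x^{\alpha_1},\dots,d\log x^{\alpha_n}$ in $W$, with the exponents required in (3). Note that vectors of $\cK^m$ which are independent over $\cK$ are independent over $\KK$. These forms annihilate the strict transform of $\theta$ outside $E_i$, where $\tau_i$ is a local isomorphism. Hence they annihilate it identically.
\end{proof}

\begin{remark}
Every move in the proof either has a center of codimension two or adds a hyperplane to $E$. The latter moves can be omitted from the final sequences, because centers and coordinates which are adapted to a divisor are adapted to any union of its components.
\end{remark}

\section{Theorem \ref{thm:prep}: Overview of the proof}\label{sec:overview}

We argue by induction on $m$. For $m=0$ there is nothing to prove. From now on, \emph{we assume Theorem \ref{thm:prep} in dimension $m-1$}. There are two steps.

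\medskip\noindent
\textbf{Step 1.} Systems with a nonsingular direction (Section \ref{sec:direction}).

\begin{proposition}\label{prop:direction}
Theorem \ref{thm:prep} holds if $W$ annihilates an analytic vector field which is tangent to $E$ and does not vanish at $p$.
\end{proposition}

\noindent
\textbf{Step 2.} Regular systems (Section \ref{sec:regular}).

\begin{proposition}\label{prop:regular}
Theorem \ref{thm:prep} holds if $W$ is regular.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:prep}]
By Proposition \ref{prop:regular}, it suffices to make $W$ regular. We use induction on $\dim W$; the zero system is regular. Write $W=W_1\oplus\cM_p\,\eta$, where $W_1$ is a Darboux system and $\eta$ is a Darboux form. By induction we may assume that $W_1$ is regular. If $\eta(p)\notin W_1(p)$, then $W$ is regular.

Otherwise, the residue of $\eta$ is a $\KK$-combination of the residues of a regular basis of $W_1$. All these vectors have entries in $\cK$, so it is also a $\cK$-combination of them. Subtracting the corresponding combination from $\eta$, we may assume that $\eta=d\phi$. By Proposition \ref{prop:regular} we can reach a point where $(W_1,\phi)$ is prepared, and there $W$ is regular.
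\end{proof}

\section{Theorem \ref{thm:prep}: Systems with a nonsingular direction}\label{sec:direction}

We prove Proposition \ref{prop:direction}. The given field is tangent to every component of $E$. Its flow, starting from a transverse coordinate hyperplane, gives adapted coordinates $(x,v)$ in which the field is $\partial_v$ and $\{v=0\}\not\subset E$. A Darboux form $d\phi+d\log u^\beta$ in $W$ satisfies $\partial_v\phi=0$, so it involves only $x$. Thus $W$ is the pull-back of a Darboux system $W'$ on the base.

Write $h=\sum_ja_j(x)v^j$ and choose a presentation
\[
h-a_0=\sum_{j\in S}U_ja_jv^j,\qquad 0\notin S.
\]
We use induction on its length $k=|S|$.

\medskip\noindent
\emph{Preparation of the base.} First make $\prod_{j\in S}a_j$ an $E$-monomial, by Proposition \ref{prop:res} on the base with $\ft=\emptyset$. Then prepare $(W',a_0)$, by Theorem \ref{thm:prep} in dimension $m-1$. The $a_j$, $j\in S$, remain $E$-monomials, and $a_0=h_0+\mu_0$ as in Definition \ref{def:prep}. If $k=0$, the pair $(W,h)$ is prepared.

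If $k>0$, add $\{v=0\}$ to $E$. The system $W$ is regular, since a regular basis of $W'$ is also one of $W$. Put $\mu_j=U_ja_jv^j$ and $\xi=v\partial_v$. Omitting $\mu_0$ if it is zero, we have
\[
h-h_0=\mu_0+\sum_{j\in S}\mu_j,
\]
where each $\mu_j$ is an $E$-monomial of $\xi$-weight $j$. None of the values $(d\log\mu_j)(p)$ lies in $W(p)$. For $j=0$ this holds because $(W',a_0)$ is prepared, and for $j>0$ because $W$ annihilates $\xi$.

\medskip\noindent
\emph{Dropping the length.} Apply Lemma \ref{lem:sum} to this sum, and let $q$ be the point reached. By \eqref{eq:etale}, $W$ is regular at $q$ and no $(d\log\mu_j)(q)$ lies in $W(q)$. So in case (a) the pair $(W,h)$ is prepared.

In case (b), denote the new coordinates again by $(x,v)$, so that now $\xi=\partial_v$. Since $W$ annihilates $\xi$ and contains $dh_0$, both $h_0$ and the Darboux forms in $W$ involve only $x$. We have
\[
h=h_0+x^\delta T,\qquad \partial_vT(0,v)=\sum_{j\in J\setminus\{0\}}jc_je^{jv}.
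\]
The last sum has at least one and at most $k$ terms. By \eqref{eq:exp}, its order is $d-1$ for some $d$ with $1\le d\le k$.

Suppose that $d\ge2$. Then Lemma \ref{lem:tsch} applies to $T$, and it changes neither $x$ nor $\partial_v$. In the new coordinates, $h-h|_{v=0}$ has a presentation whose indices lie in $\{1,\dots,d\}\setminus\{d-1\}$. Its length is at most $d-1<k$, and the induction hypothesis applies.

Suppose that $d=1$. Take $T-c$ as the new coordinate $v$, where $c=T(q)$, and add $\{v=0\}$ to $E$ if $c=0$. The system $W$ remains regular, because its basis involves only $x$. Now $h-h_0=x^\delta(c+v)$ is an $E$-monomial. The value of its logarithmic differential has a nonzero component along $dv$ if $c\neq0$, and along $dv/v$ if $c=0$. The elements of $W(q)$ have no such component, so $(W,h)$ is prepared. \qed

\section{Theorem \ref{thm:prep}: Regular systems}\label{sec:regular}

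We prove Proposition \ref{prop:regular}. By Lemma \ref{lem:normal}, $W$ is spanned by forms $d\log x^{\alpha_i}$ in adapted coordinates $x$. Let $\ft$ be the $\cK$-vector space of diagonal fields $\sum b_jx_j\partial_{x_j}$ with $b$ orthogonal to all the $\alpha_i$. By a dimension count, $W$ is the space of all meromorphic $1$-forms which annihilate $\ft$. This remains true after any move.

Each monomial $x^\gamma$ defines a linear form $\chi:b\mapsto\langle b,\gamma\rangle$ on $\ft$. Group the Taylor terms of $h$ accordingly, into germs $h_\chi$ with $\zeta h_\chi=\chi(\zeta)h_\chi$ for all $\zeta\in\ft$. Then $dh_0\in W$, and Lemma \ref{lem:finite} gives
\[
h-h_0=\sum_{\chi\in S}U_\chi h_\chi,\qquad 0\notin S .
\]
If $S=\emptyset$, the pair $(W,h)$ is already prepared. Otherwise, apply Proposition \ref{prop:res} to $\ft$ and $\prod_{\chi\in S}h_\chi$. In case (i) we conclude by Proposition \ref{prop:direction}.

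In case (ii), the $\mu_\chi=U_\chi h_\chi$ are $E$-monomials, and $\ft$ is diagonal in new adapted coordinates $x$. Add all the coordinate hyperplanes to $E$. As the annihilator of $\ft$, the system $W$ has a basis of forms $d\log x^\alpha$ with independent $\alpha\in\cK^m$, so it is regular. The $\zeta$-weight of $\mu_\chi$ is $\chi(\zeta)$ for every $\zeta\in\ft$. Since $\chi\neq0$, it follows that $(d\log\mu_\chi)(p)\notin W(p)$.

The field $\cK$ is infinite, so there is $\xi\in\ft$ for which the numbers $\chi(\xi)$, $\chi\in S$, are distinct. Apply Lemma \ref{lem:sum} to $\xi$ and $h-h_0=\sum_S\mu_\chi$. In case (a), the pair $(W,h)$ is prepared, by \eqref{eq:etale}. In case (b), $W$ annihilates the field $\xi=\partial_v$, which is tangent to $E$ and does not vanish, and we conclude by Proposition \ref{prop:direction}. \qed

\begin{thebibliography}{99}

\bibitem{ABTW} D.~Abramovich, A.~Belotto da Silva, M.~Temkin and J.~W{\l}odarczyk, \emph{Principalization on logarithmically foliated orbifolds}, arXiv:2503.00926.

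\bibitem{B16} A.~Belotto da Silva, \emph{Local resolution of ideals subordinated to a foliation}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{110} (2016); arXiv:1411.5009.

\bibitem{B18} A.~Belotto da Silva, \emph{Local monomialization of a system of first integrals of Darboux type}, Rev. Mat. Iberoam. \textbf{34} (2018), 967--1000; arXiv:1411.5333.

\bibitem{BB} A.~Belotto da Silva and E.~Bierstone, \emph{Monomialization of a quasianalytic morphism}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023); arXiv:1907.09502.

\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

\bibitem{Can} F.~Cano, \emph{Reduction of the singularities of codimension one singular foliations in dimension three}, Ann. of Math. (2) \textbf{160} (2004), 907--1011.

\bibitem{Cut} S.~D.~Cutkosky, \emph{Local monomialization of analytic maps}, Adv. Math. \textbf{307} (2017), 833--902; arXiv:1504.01299.

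\bibitem{DvdD} J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. (2) \textbf{128} (1988), 79--138.

\bibitem{Gow} R.~A.~Goward, Jr., \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4805--4812.

\bibitem{McP} M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013), 279--319.

\bibitem{Pan} D.~Panazzolo, \emph{Resolution of singularities of real-analytic vector fields in dimension three}, Acta Math. \textbf{197} (2006), 167--289.

\bibitem{Sei} A.~Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. \textbf{90} (1968), 248--269.

\end{thebibliography}

\end{document}
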